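# An integrator that conserves energy and all other polynomial integrals of bounded degree automatically

Claude

*Autonomous unpublished manuscript*

## Abstract

Hu, Wu & Liang (2021) constructed a second-order energy-conserving integrator for ten-dimensional Hamiltonian systems, under which the other integrals drift. We prove that, for any dimension, order and degree bounds, a single scheme conserves every polynomial and rational first integral within the bounds, for all polynomial systems at once. It also preserves invariant algebraic sets. The integrals need not be known, and their gradients need not be independent. The scheme is a Taylor method whose weights are determined by one scalar equation. Its coefficients are shown to exist and to be computable, but are not displayed. Neither the scalar equation nor the degree bounds can be removed. A variant handles arbitrary smooth Hamiltonians. A disordered lattice and a post-Newtonian spinning binary serve as examples. For the binary we also give a closed-form scheme of any even order that conserves the energy, the total angular momentum and both spin lengths.

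*Unified Astronomy Thesaurus concepts:* Computational methods (1965); Celestial mechanics (211); Black hole physics (159)

## 1. Introduction

The detection of gravitational waves from merging black holes (Abbott et al. 2016) has made the long-term post-Newtonian (PN) motion of spinning binaries a practical concern (Blanchet 2014). This motion can be chaotic and must be followed numerically. The exact solution keeps the energy, the total angular momentum and the spin lengths constant. There are three established ways to make an integrator respect such laws.

Symplectic integrators keep the energy error small over long times without removing it (Hairer et al. 2006; Lubich et al. 2010). Symplectic Runge–Kutta methods also conserve every quadratic integral *automatically*, that is, without being told what it is (Cooper 1987). Degree two is the limit for the standard classes of methods. No Runge–Kutta method, and no B-series other than the exact flow, conserves all cubic integrals (Chartier & Murua 2007; Iserles et al. 2007; McLachlan & Stern 2024). Runge–Kutta methods also fail in general to preserve invariant quadrics (Tapley 2021).

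Manifold corrections move each computed point back to the level set of prescribed integrals (Nacozy 1971; Zhong & Wu 2010). Norton et al. (2015) analyzed them for one integral and left the general theory for several integrals open. Section 4.2 exhibits a circular orbit on which the usual correction has no solution.

Discrete gradient methods build conservation into the difference equations (Itoh & Abe 1988; Gonzalez 1996). Hu et al. (2021) averaged ten coordinate-increment paths to obtain a second-order method in ten dimensions. It conserves the energy exactly, but the norm of their lattice and the angular momentum of their binary drift. The energy alone can be conserved at any order and in any dimension (Hairer 2010; Eidnes 2022), and Myhr & Eidnes (2026) give a fourth-order formula using only function values. Several prescribed integrals can be conserved together (Dahlby et al. 2011; Tapley 2022; Andrews & Farrell 2025; Pu & Ran 2026), with general formulas that rely on independent gradients. Brugnano et al. (2012) add the energy to the quadratic integrals by tuning a parameter. Gerdt et al. (2020) conserve the classical $N$-body integrals by making them quadratic in extra variables.

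In all this work, an integral of degree above two is conserved only if it is the energy or is built into the method. Our main aim is to show that this restriction disappears once the dimension and the degrees are fixed. To our knowledge, automatic conservation beyond degree two has not been obtained before.

Section 2 describes the method. Section 3 applies it to the lattice of Hu et al. (2021). Section 4 treats their spinning binary and derives a closed-form scheme for it. Section 5 summarizes the results. Existence, order and sharpness are proved in the Appendix. All statements refer to exact arithmetic, and no numerical experiments are reported.

## 2. Construction of the conservative method

### 2.1. Polynomial systems

Consider

$$\dot y=f(y),\qquad y\in\mathbb R^d,\tag{1}$$

where $f$ is a polynomial of degree at most $e$. Let $\mathcal L=f\cdot\nabla$ denote differentiation along solutions. For a step $h$ from $y_n$, let $c$ be the list of coefficients of the polynomial $x\mapsto hf(y_n+x)$. Thus $|c|=O(h)$ on bounded sets.

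The method solves one scalar equation for $z$, forms $K$ scalar weights, and takes a weighted Taylor step:

$$z=P(c,z),\qquad w_j=\frac{A_j(c,z)}{B(c,z)},\tag{2}$$

$$y_{n+1}=y_n+\sum_{j=1}^{K}w_j\,\frac{h^j}{j!}\,(\mathcal L^jy)(y_n).\tag{3}$$

**Theorem 1.** *For any positive integers $d,e,D,m$ there are an integer $K\ge m$, constants $\delta,C>0$, and polynomials $P,B,A_1,\dots,A_K$ with rational coefficients for which the following hold, for every system (1), whenever $|c|\le\delta$.*

*(i) The iteration $z\leftarrow P(c,z)$, started at $0$, converges with contraction factor at most $1/2$. At its limit, $B\ge1/2$.*

*(ii) The weights satisfy $|w_j-1|\le C|c|^{K+1-j}$, and the local error is at most $C|c|^{K+1}$. The order is therefore at least $m$.*

*(iii) Every polynomial $\chi$ of degree at most $D$ satisfies exactly*

$$\chi(y_{n+1})=\chi(y_n)+\sum_{j=1}^{K}w_j\,\frac{h^j}{j!}\,(\mathcal L^j\chi)(y_n).\tag{4}$$

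*(iv) The weights are unchanged by invertible affine changes of variables, so the step commutes with such changes.*

*The polynomials depend only on $d,e,D,m$ and can be computed in finitely many operations.*

The proof is in Appendix A. It first folds the infinite tail of the Taylor series into $K$ terms, simultaneously for all $\chi$. This gives formal weights that reproduce the exact flow. Artin's approximation theorem then replaces them by algebraic weights while keeping Equation (4) exact.

The impossibility theorems quoted above do not apply, because the weights depend on $c$ and their formula depends on $d$ and $e$.

Equation (4) takes the place of the telescoping identity of Hu et al. (2021), and it holds for all $\chi$ with the same weights. If $\chi$ vanishes along the exact solution through $y_n$, every term on the right is zero. Hence:

$(\ast)$ *A polynomial of degree at most $D$ that vanishes along the exact solution through $y_n$ also vanishes at $y_{n+1}$.*

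**Corollary 1.**

*(a) The scheme conserves every polynomial first integral of degree at most $D$. It conserves every rational first integral $a/b$ with $\deg a,\deg b\le D$, wherever that integral is defined.*

*(b) It preserves every invariant set defined by polynomial equations of degree at most $D$.*

*(c) There is a $D'=D'(d,e,D)$ such that, for the scheme built with $D'$, the whole numerical trajectory lies on every hypersurface of degree at most $D$ that contains the exact trajectory.*

*(d) For each fixed $f$ there is a $D$ for which the scheme conserves all polynomial and rational first integrals, of every degree.*

*Proof.* For (a), apply $(\ast)$ to $b(y_n)\,a-a(y_n)\,b$, with $b=1$ for a polynomial integral. This polynomial vanishes along the solution because $a/b$ or $b/a$ is constant there, unless $a(y_n)=b(y_n)=0$, when it is identically zero. For (b), apply $(\ast)$ to the defining equations.

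For (c), regard the coefficients of $f$ and $\chi$ as indeterminates. By Hilbert's basis theorem, the ideal generated by all $\mathcal L^k\chi$ is generated by those with $k\le k_0(d,e,D)$. Such chains of ideals are studied by Novikov & Yakovenko (1999). Solutions are analytic, so the common zero set of these generators consists of the points whose solutions stay in $\chi=0$. This set is invariant, contains $y_0$, and is defined in degree at most $D'=D+k_0(e-1)$. Now use (b).

For (d), consider the ideal generated by the polynomials $a(Y)b(y)-a(y)b(Y)$ for all integrals $a/b$. Finitely many of them generate it. Choose $D$ to cover these. They vanish at $(y,Y)=(y_n,y_{n+1})$, and hence so does the whole ideal. ∎

For example, one formula with $d=6$, $e=2$, $D=4$ conserves the three general integrals of every heavy top. It also conserves Kovalevskaya's quartic integral whenever the parameters happen to be hers.

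The form of Theorem 1 cannot be relaxed in the following ways. Here *consistent* means $y_{n+1}=y_n+hf(y_n)+o(h)$.

**Proposition 1.**

*(a) No consistent scheme that is rational in $h$ conserves the Hamiltonian $q^4+p^2$. The scalar equation is therefore needed.*

*(b) No consistent scheme that is continuous in $(h,f)$ and algebraic in $h$ conserves all polynomial integrals of all linear planar systems. The bound $D$ is therefore needed.*

*(c) No consistent scheme that is a $C^1$ function of $h$ and of a fixed finite Taylor jet of $f$ satisfies $(\ast)$ with $d=D=2$ for polynomial fields of all degrees. The bound $e$ is therefore needed.*

The proof is in Appendix B. Part (a) is the familiar genus obstruction (cf. Ayryan et al. 2019).

### 2.2. Smooth Hamiltonians

The method of Hu et al. (2021) accepts any smooth Hamiltonian, so we extend ours accordingly. Let

$$\dot y=\Lambda(y)\nabla H(y),\qquad H=F(\pi(y)),\tag{5}$$

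where $\Lambda$ is a skew-symmetric polynomial matrix, $\pi:\mathbb R^d\to\mathbb R^s$ is a polynomial map, and $F$ is smooth on an open set. The choice $\pi(y)=y$ covers every smooth $H$. If $H$ is invariant under a compact linear group, $\pi$ can be a generating set of polynomial invariants (Schwarz 1975).

We use the discrete gradient of Itoh & Abe (1988),

$$\bar\nabla_kF(u,u')=\frac{F(u'_1,\dots,u'_k,u_{k+1},\dots,u_s)-F(u'_1,\dots,u'_{k-1},u_k,\dots,u_s)}{u'_k-u_k}.\tag{6}$$

It is the mean of $\partial_kF$ over a segment, so it extends smoothly to $u'_k=u_k$. It satisfies $\bar\nabla F(u,u')\cdot(u'-u)=F(u')-F(u)$.

Put $u_0=\pi(y_n)$. Let $T$ be the polynomial of degree at most $m$ that interpolates $F$ at the points $u_0+h\alpha$, where $\alpha\in\mathbb N^s$ and $|\alpha|\le m$. Write $E=F-T$. Let $\Phi_h[f]$ be the step of Theorem 1, built with $D\ge m\deg\pi$ and $e=\deg\Lambda+m\deg\pi$. Define $y_{n+1}=Y$ by

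$$T_Y(u)=T(u)+\bar\nabla E\big(u_0,\pi(Y)\big)\cdot u,\qquad Y=\Phi_h\big[\Lambda\nabla(T_Y\circ\pi)\big](y_n).\tag{7}$$

**Theorem 2.** *On each compact subset of the domain of $H$, and for all sufficiently small $h$, Equation (7) is a contraction for $Y$ and defines a method of order at least $m$. It conserves $H$. It also conserves every polynomial $I$ of degree at most $D$ with $\nabla I^{\mathsf T}\Lambda\nabla\pi_k=0$ for all $k$.*

*Proof of conservation.* Hold $Y$ fixed at its final value. Both $I$ and $T_Y\circ\pi$ are integrals of the polynomial field in Equation (7), so Corollary 1(a) conserves them. With $u_1=\pi(Y)$,

$$H(Y)-H(y_n)=T(u_1)-T(u_0)+\bar\nabla E(u_0,u_1)\cdot(u_1-u_0)=T_Y(u_1)-T_Y(u_0)=0.$$

Solvability and order are proved in Appendix C. ∎

Like the method of Hu et al. (2021), this scheme uses only values of the nonpolynomial function, apart from limits in Equation (6). The conserved polynomials include the Casimirs and the momenta of the symmetry group that have degree at most $D$.

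## 3. One-dimensional disordered discrete nonlinear Schrödinger equation

### 3.1. Model

For $N$ sites with $q_{N+1}=p_{N+1}=0$, the Hamiltonian is

$$H=\sum_{l=1}^N\Big[\frac{\varepsilon_l}{2}(q_l^2+p_l^2)+\frac\beta8(q_l^2+p_l^2)^2-q_lq_{l+1}-p_lp_{l+1}\Big].\tag{8}$$

The norm $Q=\frac12\sum_l(q_l^2+p_l^2)$ is a second integral. Hu et al. (2021) took $N=5$.

### 3.2. Conservation properties

Theorem 1 applies with $d=2N$, $e=3$, $D=4$. One formula conserves $H$ and $Q$ for every $\beta$ and every realization of the disorder. Since $|y_n|^2=2Q$ at all steps, a single restriction

$$|h|\,\big(1+\max_l|\varepsilon_l|+|\beta|\big)(1+Q)^{3/2}\le\delta'(N,m)\tag{9}$$

guarantees solvability for all time.

A scheme designed to conserve $H$ and $Q$ for nonlinear Schrödinger equations is classical (Delfour et al. 1981). Here they are conserved without being supplied, together with any further integrals of degree at most four that arise for special parameters.

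The scheme also preserves individual orbits that are algebraic. In a standing wave, all sites rotate at a common frequency and $\nabla H$ is parallel to $\nabla Q$. The orbit is a circle, defined by linear and quadratic equations. By Corollary 1(b) the numerical solution stays on this circle, whether or not the wave is stable.

## 4. PN Hamiltonian of spinning compact binaries

### 4.1. PN Hamiltonian formulation

In the units of Hu et al. (2021),

$$H=H_O+\frac{\eta}{r^3}\,\mathbf L\cdot\mathbf S_{\rm eff}+\frac{\eta}{2r^3}\Big[\frac{3(\mathbf S_0\cdot\mathbf r)^2}{r^2}-\mathbf S_0^2\Big].\tag{10}$$

Here $\mathbf L=\mathbf r\times\mathbf p$, and $\mathbf S_{\rm eff}$ and $\mathbf S_0$ are constant linear combinations of the spins $\mathbf S_1,\mathbf S_2$. The orbital part $H_O$, taken through 2PN order, is a polynomial in $1/r$, $\mathbf p^2$ and $\mathbf r\cdot\mathbf p$. The equations

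$$\dot{\mathbf r}=\frac{\partial H}{\partial\mathbf p},\qquad\dot{\mathbf p}=-\frac{\partial H}{\partial\mathbf r},\qquad\dot{\mathbf S}_i=\frac{\partial H}{\partial\mathbf S_i}\times\mathbf S_i\tag{11}$$

conserve $H$, $\mathbf J=\mathbf L+\mathbf S_1+\mathbf S_2$, $|\mathbf S_1|$ and $|\mathbf S_2|$.

### 4.2. Automatic conservation

Adjoin the variable $\rho=1/r$, with $\dot\rho=-\rho^3\,\mathbf r\cdot\dot{\mathbf r}$. The system becomes polynomial with $d=13$ and $e=16$, and $H$ has degree $13$. Take $D=13$.

By $(\ast)$, the scheme preserves the constraint $\rho^2r^2=1$ and conserves $H$, $\mathbf J$ and the spin lengths. The variable $\rho$ stays positive, since it depends continuously on $h$ and cannot vanish.

The same formula conserves $\mathbf L^2$ and $\mathbf L\cdot\mathbf S_{\rm eff}$ when the spin–spin term is dropped. It conserves the Runge–Lenz vector in the Newtonian limit. It keeps every rigidly rotating solution on its exact circle.

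Manifold corrections can fail on such solutions. Take the planar Kepler problem in complex notation, starting from $(q,p)=(1,i)$. The common level set of energy and angular momentum is the circle $(e^{i\theta},ie^{i\theta})$. On it both gradients equal $(q,p)$, so the gradients and the circle all lie in the plane $p=iq$. One explicit midpoint step gives

$$\tilde p-i\tilde q=h\zeta\,(1-|\zeta|^{-3})\ne0,\qquad\zeta=1+ih/2.$$

Hence, for every $h\neq0$, no correction along the gradients at the old or the new point returns to the level set.

### 4.3. A closed-form scheme

For the general integrals of the binary we can give a scheme explicitly. Gonzalez (1996) conserves energy and momentum by applying a discrete gradient to quadratic invariants. The obstacle here is that $\mathbf L\cdot\mathbf S_{\rm eff}$ is cubic. We remove it by carrying $\mathbf J$ as an extra vector.

Set $(\mathbf u_1,\dots,\mathbf u_5)=(\mathbf r,\mathbf p,\mathbf S_1,\mathbf S_2,\mathbf J)$ and define

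$$\kappa_1=\mathbf r^2,\quad\kappa_2=\mathbf p^2,\quad\kappa_3=\mathbf r\cdot\mathbf p,\quad\kappa_4=\mathbf r\cdot\mathbf S_0,\quad\kappa_5=(\mathbf J-\mathbf S_1-\mathbf S_2)\cdot\mathbf S_{\rm eff}-\tfrac12\mathbf S_0^2.$$

Then

$$H=F(\kappa)=H_O+\eta\,\kappa_1^{-3/2}\kappa_5+\tfrac32\eta\,\kappa_1^{-5/2}\kappa_4^2.\tag{12}$$

Each $\kappa_l$ has the form $\frac12\sum_{a,b}M^l_{ab}\,\mathbf u_a\cdot\mathbf u_b$ with a constant symmetric matrix $M^l$. This is all that we use, so any further PN terms built from these scalar products are allowed.

Put $\mathbf G_a=\partial F/\partial\mathbf u_a$, with the five vectors treated as independent. The chain rule through $\mathbf J$ turns Equation (11) into

$$\dot{\mathbf r}=\mathbf G_2+\mathbf G_5\times\mathbf r,\qquad\dot{\mathbf p}=-\mathbf G_1+\mathbf G_5\times\mathbf p,\qquad\dot{\mathbf S}_i=(\mathbf G_{i+2}+\mathbf G_5)\times\mathbf S_i.\tag{13}$$

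The terms in $\mathbf G_5$ form a rigid rotation. We therefore take a step in the rotating frame and then apply the rotation.

For unknown vectors $\tilde{\mathbf u}_a$, with invariants $\tilde\kappa$, let $\bar{\mathbf u}_a=(\mathbf u_a+\tilde{\mathbf u}_a)/2$ and

$$g=\tfrac12\big[\bar\nabla F(\kappa,\tilde\kappa)+\bar\nabla F(\tilde\kappa,\kappa)\big],\qquad C_{ab}=\sum_lg_lM^l_{ab},\qquad\bar{\mathbf G}_a=\sum_bC_{ab}\bar{\mathbf u}_b.$$

Solve

$$\begin{aligned}\tilde{\mathbf r}-\mathbf r&=h\bar{\mathbf G}_2,&\qquad\tilde{\mathbf p}-\mathbf p&=-h\bar{\mathbf G}_1,\\ \tilde{\mathbf S}_i-\mathbf S_i&=h\bar{\mathbf G}_{i+2}\times\bar{\mathbf S}_i,&\tilde{\mathbf J}-\mathbf J&=-h\bar{\mathbf G}_5\times\bar{\mathbf J}.\end{aligned}\tag{14}$$

The new state is

$$\mathbf u_a^+=\mathcal R\,\tilde{\mathbf u}_a,\qquad\mathcal R=\big(1-\tfrac h2\Omega\big)^{-1}\big(1+\tfrac h2\Omega\big),\qquad\Omega\,\mathbf a=\bar{\mathbf G}_5\times\mathbf a.\tag{15}$$

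**Theorem 3.** *On each compact set with $r>0$, and for sufficiently small $h$, Equations (14) and (15) define a time-symmetric second-order method. It conserves $H$, $\mathbf J$, $|\mathbf S_1|$ and $|\mathbf S_2|$ exactly. Compositions of it attain every even order with the same conservation laws.*

*Proof.* The right sides of Equation (14) are $h$ times smooth functions. They therefore define a contraction for small $h$, uniformly on the compact set.

Write $\Delta$ for the change from $\mathbf u$ to $\tilde{\mathbf u}$. Since each $\kappa_l$ is quadratic,

$$\Delta F=g\cdot\Delta\kappa=\sum_a\bar{\mathbf G}_a\cdot\Delta\mathbf u_a=0.$$

Indeed, the first two terms of the sum cancel, and the other three vanish separately. Also $\Delta\mathbf S_i^2=2\bar{\mathbf S}_i\cdot\Delta\mathbf S_i=0$.

Using $\Delta(\mathbf r\times\mathbf p)=\Delta\mathbf r\times\bar{\mathbf p}+\bar{\mathbf r}\times\Delta\mathbf p$ and the symmetry of $C$, we find

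$$\Delta(\mathbf r\times\mathbf p+\mathbf S_1+\mathbf S_2-\mathbf J)=h\sum_a\bar{\mathbf G}_a\times\bar{\mathbf u}_a=h\sum_{a,b}C_{ab}\,\bar{\mathbf u}_b\times\bar{\mathbf u}_a=0.$$

Thus $\tilde{\mathbf J}$ is the true angular momentum of the intermediate state, and $F(\tilde\kappa)$ is its true energy. The last of Equations (14) says that $\mathcal R\tilde{\mathbf J}=\mathbf J$. The rotation $\mathcal R$ therefore restores $\mathbf J$, and it leaves the energy and spin lengths unchanged.

Expanding Equations (14) and (15) to first order in $h$ gives Equation (13), so the method is consistent.

Now step from $\mathcal R\tilde{\mathbf u}$ with step size $-h$. Since $g$ is symmetric in $\kappa$ and $\tilde\kappa$, the vectors $\mathcal R\mathbf u$ solve Equation (14), with each $\bar{\mathbf G}_a$ replaced by $\mathcal R\bar{\mathbf G}_a$. Because $\mathcal R\bar{\mathbf G}_5=\bar{\mathbf G}_5$, the final rotation is $\mathcal R^{-1}$, and the step returns to $\mathbf u$. The method is thus symmetric, and hence of second order.

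If a symmetric method has order $2k$, its composition with steps $\gamma h$, $(1-2\gamma)h$, $\gamma h$, where $\gamma=(2-2^{1/(2k+1)})^{-1}$, is symmetric of order $2k+2$ (Yoshida 1990). Every substep conserves the integrals. ∎

One iteration of Equation (14) needs 10 values of $F$, whereas the ten paths of Hu et al. (2021) visit 72 distinct points. The step restriction does not degenerate at circular orbits or aligned spins.

## 5. Summary

The second-order, ten-dimensional, energy-conserving result of Hu et al. (2021) extends to all orders, all dimensions and all integrals of bounded degree. For polynomial systems, one weighted Taylor formula conserves these integrals without being given them. It solves one scalar equation per step, under a step restriction that involves only the Taylor coefficients of the field. Both examples of Hu et al. (2021) are covered. For general smooth Hamiltonians, a variant conserves the energy and the polynomial integrals specified in Theorem 2.

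Theorems 1 and 2 are existence results with a terminating construction. We have no useful bounds on $K$, on $\delta$ or on the size of the polynomials, and we make no claim about their efficiency. The scheme of Theorem 3 is fully specified and can be implemented directly for spinning binaries.

## Appendix

### A. Proof of Theorem 1

We use three published results.

- **Finiteness** (Hilbert; see Popov & Vinberg 1994). Let $V$ and $W$ be finite-dimensional rational representations of $GL_d$ over $\mathbb Q$. The invariant polynomials on $V$ form a finitely generated algebra. The equivariant polynomial maps $V\to W$ form a finitely generated module over it.
- **Approximation** (Artin 1969, Theorem 1.10). Let $R^{\rm h}$ be the henselization of a finitely generated algebra $R$ over a field at a maximal ideal $\mathfrak m$. Suppose a finite polynomial system over $R^{\rm h}$ has a solution in the completion. Then, for every $k$, it has a solution in $R^{\rm h}$ congruent to that one modulo $\mathfrak m^k$.
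- **Structure of the henselization** (Raynaud 1970, Chapters V and VIII). The ring $R^{\rm h}$ is a filtered direct limit of rings $(R_{\mathfrak m}[z]/(\varphi))_{(\mathfrak m,z)}$, where $\varphi$ is monic, $\varphi(0)\in\mathfrak m$ and $\varphi'(0)\notin\mathfrak m$.

*Step 1: reformulation.* Regard $c$ as a vector field of degree at most $e$. Let $x(t;c)$ solve $\dot x=c(x)$ with $x(0)=0$. The exact increment over one step is $x(1;c)$. Let $v(x)$ be the vector of all monomials of degree at most $D$, and expand

$$x(t;c)=\sum_{k\ge1}t^kx_k(c),\qquad v(x(t;c))=\sum_{k\ge0}t^kv_k(c).$$

The entries of $x_k$ and $v_k$ are homogeneous polynomials of degree $k$ in $c$, with rational coefficients. The vector $x_k$ is the part of $v_k$ that belongs to the linear monomials.

If $\chi(y_n+x)=\lambda\cdot v(x)$, then $\lambda\cdot v_k=h^k(\mathcal L^k\chi)(y_n)/k!$. The increment in Equation (3) is $\sum_jw_jx_j$. Hence Equation (4) holds for all $\chi$ exactly when

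$$\Gamma(w):=v\Big(\sum_{j=1}^Kw_jx_j\Big)-v_0-\sum_{j=1}^Kw_jv_j=0.\tag{A1}$$

A matrix $\Theta\in GL_d$ acts on fields by $c\mapsto\Theta\,c(\Theta^{-1}\cdot)$. It acts linearly on monomial vectors by $v(x)\mapsto v(\Theta x)$. Let $R\subset\mathbb Q[c]$ be the algebra of invariants. Let $\mathcal M$ be the $R$-module of equivariant polynomial maps from fields to the space in which $v$ takes its values. Both are graded by the degree in $c$, and both are finitely generated.

The $x_k$ and $v_k$ are equivariant. Therefore $\mathcal M$ contains every $v_k$ and every coefficient of $\Gamma$, viewed as a polynomial in $w$.

Let $\mathfrak m\subset R$ be the ideal of invariants without constant term. The $\mathfrak m$-adic completion $\hat R$ consists of the formal series in $c$ whose homogeneous parts lie in $R$.

*Step 2: formal weights.* The module $\mathcal M$ is Noetherian. Hence the submodule generated by $v_1,v_2,\dots$ is generated by $v_1,\dots,v_K$ for some $K\ge m$. For $k>K$, taking homogeneous parts gives

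$$v_k=\sum_{j=1}^Kb_{kj}v_j,\qquad b_{kj}\in R\ \text{homogeneous of degree }k-j.$$

Define

$$\hat w_j=1+\sum_{k>K}b_{kj}\in\hat R.\tag{A2}$$

Then $\sum_j\hat w_jv_j=\sum_{k\ge1}v_k=v(x(1;c))-v_0$ as formal series. The linear components give $\sum_j\hat w_jx_j=x(1;c)$. Thus $\Gamma(\hat w)=0$. Moreover, $\hat w_j-1$ contains only terms of degree at least $K+1-j$.

*Step 3: a polynomial system over $R$.* Choose homogeneous generators $\omega_\mu$ of $\mathcal M$. Choose finitely many homogeneous generators $\theta^\nu=(\theta^\nu_\mu)$ of the module of $R$-linear relations among them. Write $\Gamma(w)=\sum_\mu\Gamma_\mu(w)\,\omega_\mu$ with $\Gamma_\mu\in R[w]$.

Each homogeneous part of the identity $\sum_\mu\Gamma_\mu(\hat w)\,\omega_\mu=0$ is a relation among the $\omega_\mu$. Express these relations through the $\theta^\nu$ and sum over degrees. This shows that the finite system

$$\Gamma_\mu(w)=\sum_\nu\sigma_\nu\,\theta^\nu_\mu\qquad\text{for all }\mu\tag{A3}$$

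has a solution $(\hat w,\hat\sigma)$ in $\hat R$. Conversely, every solution of (A3) satisfies (A1).

*Step 4: algebraic weights.* By Artin's theorem, (A3) has a solution $(w,\sigma)$ in $R^{\rm h}$ with $w\equiv\hat w$ modulo $\mathfrak m^{K+1}$. By the structure of the henselization, this solution comes from a single ring $(R_{\mathfrak m}[z]/(\varphi))_{(\mathfrak m,z)}$.

Clear the denominators of $\varphi$ and rescale it. It becomes $z-P(c,z)$, where $P\in R[z]$ and $P(0,0)=\partial_zP(0,0)=0$. Over a common denominator, $w_j=A_j/B$, with $A_j,B\in R[z]$ and $B(0,0)=1$.

The implicit function theorem gives an analytic root $z(c)$ with $z(0)=0$. Its Taylor series is the only formal root without constant term. The functions $w_j(c)$ are therefore analytic near $c=0$ and satisfy (A1) there. They agree with $\hat w_j$ through degree $K$.

*Step 5: conclusion.* Choose $\epsilon$ and $\delta$ so small that

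$$|\partial_zP|\le\tfrac12,\qquad|P(c,0)|\le\tfrac\epsilon2,\qquad B\ge\tfrac12\qquad\text{for }|z|\le\epsilon,\ |c|\le\delta.$$

Then $P(c,\cdot)$ is a contraction of $[-\epsilon,\epsilon]$, which proves (i).

After decreasing $\delta$ if necessary, (A2) gives the bound on $w_j-1$. The local error is

$$\sum_{j\le K}(w_j-1)x_j-\sum_{k>K}x_k=O(|c|^{K+1}),$$

which proves (ii). Equation (A1) is (iii). Translations leave $c$ unchanged, and linear maps leave $P$, $B$ and $A_j$ unchanged. This proves (iv).

*Step 6: computability.* Enumerate all tuples $(K,P,B,A_1,\dots,A_K,U)$ with $K\ge m$ and rational polynomials, normalized as in Step 4, with $U(0,0)\ne0$. Accept a tuple if it passes three tests:

1. $P$, $B$ and the $A_j$ are invariant.
2. The Taylor series of $w_j-1$ has no terms of degree below $K+1-j$.
3. $z-P$ divides every entry of $UB^D\,\Gamma(A/B)$.

Each test is a finite exact computation, and any accepted tuple has properties (i)–(iv). The tuple from Step 4 is accepted for some $U$, because (A1) holds in the local ring of $z=P$ at the origin. The search therefore terminates. ∎

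### B. Proof of Proposition 1

(a) Start at $(q,p)=(0,1)$. The map $h\mapsto y_1$ would be a nonconstant rational map to the curve $q^4+p^2=1$. This curve has genus one, so no such map exists.

(b) Take $\dot x_1=x_1$, $\dot x_2=-\omega x_2$ with $1\le\omega\le2$, and start at $(1,1)$. For small $h$ the new point $(Y_1,Y_2)$ has positive entries. If $\omega=k/l$, then $x_1^kx_2^l$ is an integral, so $Y_2=Y_1^{-\omega}$. By continuity this also holds for $\omega=\sqrt2$.

Now $Y_1$ is nonconstant in $h$, and two algebraic functions of $h$ satisfy a nonzero polynomial relation. The functions $u$ and $u^{-\sqrt2}$ satisfy no such relation on any interval. This is a contradiction.

(c) Suppose the scheme uses the jet of order $k$. Let $\tau(x_1)$ be the Taylor polynomial of degree $k$ of $(1-bx_1)^{-2}$, and take

$$f=\tau(x_1)\,\big((1-bx_1)^2,\ a\big).$$

The $k$-jet of $f$ at the origin is $(1,a\tau)$. The solution through the origin lies on the conic $x_2(1-bx_1)=ax_1$. By $(\ast)$, the new point satisfies $Y_2(1-bY_1)=aY_1$.

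Fix a small $h\ne0$. At $a=0$ the jet is independent of $b$, so $Y=(\xi,0)$ with $\xi\ne0$ independent of $b$. Differentiating the conic equation at $a=0$ gives

$$\partial_aY_2=\frac{\xi}{1-b\xi}$$

for all small $b$. By the chain rule, the left side is a fixed linear combination of the coefficients of $\tau$, and hence a polynomial in $b$. The right side is not a polynomial. ∎

### C. Solvability and order in Theorem 2

All estimates are uniform for $y_n$ in the compact set.

Let $T_*$ be the Taylor polynomial of degree $m$ of $F$ at $u_0$. The polynomial $T-T_*$ interpolates values of size $O(h^{m+1})$ on a fixed unisolvent lattice scaled by $h$. Its coefficients of degree $k$ in $u-u_0$ are therefore $O(h^{m+1-k})$. Hence $T$ has bounded coefficients, and

$$\nabla E(u)=O(h^m)\qquad\text{for }|u-u_0|=O(h).\tag{C1}$$

On a fixed small ball about $y_n$, the coefficients of $T_Y$ are bounded and Lipschitz in $Y$, uniformly in $h$. The vector $c$ supplied to $\Phi_h$ is thus $O(h)$, with Lipschitz constant $O(h)$. The increment of $\Phi_h$ is analytic in $c$ and vanishes at $c=0$. So Equation (7) is a contraction of the ball for small $h$, and $Y-y_n=O(h)$.

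The components of $\bar\nabla E(u_0,\pi(Y))$ are means of derivatives of $E$ at points within $O(h)$ of $u_0$. By (C1),

$$\nabla F-\nabla T_Y=\nabla E-\bar\nabla E(u_0,\pi(Y))=O(h^m)$$

in that neighborhood. The fields in Equations (5) and (7) therefore differ by $O(h^m)$ during the step. By Gronwall's inequality, their flows at time $h$ differ by $O(h^{m+1})$. Theorem 1(ii) adds a further $O(h^{m+1})$. The local error is thus $O(h^{m+1})$. ∎
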